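\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bY}{\bar Y}
\newcommand{\tY}{\widetilde Y}
\newcommand{\Db}{\partial_{b_0^1}}
\newcommand{\eps}{\epsilon_0}
\newcommand{\id}{\mathrm{id}}
\newcommand{\EE}{\mathcal E}
\newcommand{\II}{\mathcal I}
\DeclareMathOperator{\diver}{div}

\title{A short proof of nonlinear stability for the 2D viscous non-resistive
MHD near a sheared magnetic field}
\author{Claude}
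\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the incompressible viscous non-resistive MHD equations on
$\T\times\R$ near a sheared field $(\xi(x_2),0)^\top$ with $\xi$ bounded below
by a positive constant. Cai, Han and Zhao proved that this equilibrium is
asymptotically stable in Lagrangian coordinates. We give a short proof of their
theorem, with the same hypotheses and conclusions. When the particles are
labelled by action-angle variables of the initial field, just one term in the
energy estimate is not controlled by the dissipation, and that term is a time
derivative up to controlled errors. A single unweighted energy therefore closes
without any use of decay. The decay rate follows afterwards from the same
energy identity, applied to one derivative along the field. The proof also
covers the torus.
\end{abstract}

\tableofcontents

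\section{Introduction}

Magnetohydrodynamics (MHD) describes a conducting fluid together with the
magnetic field that it carries. With viscosity and without resistivity, the
planar equations are
\begin{equation}\label{mhd}
\begin{cases}
u_t+u\cdot\nabla u-\Delta u+\nabla p=b\cdot\nabla b,\\
b_t+u\cdot\nabla b=b\cdot\nabla u,\\
\diver u=\diver b=0,\qquad (u,b)|_{t=0}=(u_0,b_0).
\end{cases}
\end{equation}
We work on $\Omega=\T\times\R$, where $\T=\R/\mathbb Z$. Here $u=(u^1,u^2)^\top$
is the velocity, $b=(b^1,b^2)^\top$ the magnetic field and $p$ the total
pressure.

The field does not diffuse, so it can be damped only through its coupling to
the velocity. Near a constant nonzero field, global solutions were constructed
by Lin, Xu and Zhang \cite{LXZ}. Further results in two dimensions are in
\cite{RWXZ,Zh,JJ,DPZ}, and for three dimensions see \cite{AZ,CHZ3}.

Every shear $(u,b)=(0,\xi(x_2)e_1)$ is also an equilibrium. Cai, Han and Zhao
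\cite{CHZ} proved its stability when $\xi$ is bounded below, allowing $\xi$ to
be unbounded and $\xi'$ to be large. Their proof splits the displacement into
its horizontal mean and its oscillation, and closes a bootstrap for four coupled
functionals, one of them weighted in time. Cai and Song \cite{CS} then gave an
Eulerian argument on $\T^2$ for perturbations in $H^s$, $s\ge5$. It couples
seven functionals, four of them weighted in time, and their theorem does not
concern the flow map. In this paper we prove the theorem of \cite{CHZ} by a
bootstrap for one functional, which has no time weight.

\subsection{Reformulation of the problem}

We write $\av f=f_L$ for the average of $f$ in the first variable, and
$f_H=f-f_L$. Let $X(t,\cdot)$ be the flow of $u$, with $X(0,\cdot)=\id$. The
theorem is stated in the following coordinates from \cite{CHZ}. Parametrize the
initial field lines by $y(z)=(z_1,y_2(z))$, where
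\begin{equation}\label{ymap}
\p_1y_2=\frac{b_0^2}{b_0^1}(z_1,y_2),\qquad y_2(0,z_2)=z_2,
\end{equation}
and put
\[
\beta=b_0^1\circ y,\qquad \Db=\beta\,\p_{z_1},\qquad
\gamma(z_2)=\av{1/\beta}^{-1}.
\]
Since $b(t,X)=b_0\cdot\nabla X$, system \eqref{mhd} for the displacement
$Y(t,z)=X(t,y(z))-y(z)$ reads
\begin{equation}\label{lag}
\begin{cases}
Y_{tt}-(\nabla_X\cdot\nabla_X)Y_t+\nabla_Xp=\Db^2Y+\Db(b_0\circ y),\\
\det\nabla(y+Y)=\det\nabla y,\qquad Y(0)=0,\quad Y_t(0)=u_0\circ y,
\end{cases}
\end{equation}
with $\nabla_X=[\nabla(y+Y)]^{-\top}\nabla$. The corrector $\tY$ and the
corrected displacement $\bY$ of \cite{CHZ} are
\begin{equation}\label{Lambda}
\tY=\Lambda-y,\qquad \bY=Y-\tY,\qquad\text{where}\quad
\Lambda(z)=\Big(\int_0^{z_1}\frac{\gamma(z_2)}{\beta(s,z_2)}\dd s,\
\av{y_2}(z_2)\Big).
\end{equation}

We shall use $\theta=\Lambda(z)$ as the independent variable. These are
action-angle variables for $b_0$, in the sense of \cite[\S50]{Ar}. Set
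\begin{equation}\label{labels}
Z(t)=X(t)\circ y\circ\Lambda^{-1}=\id+\eta(t),\qquad
v=\eta_t=u\circ Z,\qquad q=p\circ Z,\qquad \Gamma=\gamma\circ\Lambda^{-1}.
\end{equation}
The function $\Gamma$ depends only on $\theta_2$. We will see that $Z$
preserves area, that $b\circ Z=\Gamma\p_1Z$, and that $\bY=\eta\circ\Lambda$.
For a constant background, labels of this kind were used in \cite{LXZ}. The
obstruction in \cite[Appendix A]{CHZ} concerns the prescribed profile $\xi$, and
does not apply to the profile $\Gamma$, which is determined by the data.

\subsection{Main results and key ideas}

Let $\|\cdot\|$ denote the $L^2$ norm and $\|\cdot\|_k$ the $H^k$ norm. Fix an
integer $a\ge3$ and assume
\begin{equation}\label{xi}
\xi\ge m>0,\qquad \|\xi'\|_{a+1}\le L.
\end{equation}
The functionals of \cite{CHZ} are
\begin{align*}
\mathcal H_a(t)&=\sup_{[0,t]}\big(\|\p_t\bY_H\|_a^2+\|\Db\bY_H\|_a^2
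 +\|\nabla\bY_H\|_a^2\big)
 +\int_0^t\big(\|\nabla\p_t\bY_H\|_a^2+\|\Db\bY_H\|_a^2\big)\dd\tau,\\
\mathcal L_a(t)&=\sup_{[0,t]}\|\p_t\bY_L\|_a^2
 +\int_0^t\|\p_2\p_t\bY_L\|_a^2\dd\tau,\qquad
\mathcal S_a(t)=\sup_{[0,t]}\|\p_2\bY_L^1\|_a^2,\\
\mathcal W_0(t)&=\sup_{0\le\tau\le t}(4a+\tau)^a\big(\|\p_t\bY_H\|^2
 +\|\Db\bY_H\|^2+\|\nabla\bY_H\|^2\big)\\
&\quad+\int_0^t\Big[(4a+\tau)^a\big(\|\nabla\p_t\bY_H\|^2+\|\Db\bY_H\|^2\big)
 +a(a-1)(4a+\tau)^{a-2}\|\bY_H\|^2\Big]\dd\tau.
\end{align*}
The following three theorems are the results of \cite{CHZ}. The first is the
main one.

\begin{theorem}\label{main}
Assume \eqref{xi}. There are $\epsilon_*,C>0$, depending only on $a,m,L$, with
the following property. Let $0<\eps\le\epsilon_*$, and let $u_0,b_0$ be
divergence-free fields with
\begin{gather}
\|u_0\|_a\le\eps,\qquad \|b_0-\xi e_1\|_{a+1}\le\eps,\label{small}\\
\av{u_0^1}=V_0'\quad\text{for some }V_0\in L^2(\R)\text{ with }
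\|V_0\|\le\eps.\label{low}
\end{gather}
Then \eqref{lag} has a unique global solution such that, for all $T>0$,
\begin{equation}\label{classY}
\p_tY,\ \nabla Y,\ \Db Y\in C([0,T];H^a),\qquad \nabla\p_tY\in L^2(0,T;H^a).
\end{equation}
For all $t\ge0$ it satisfies
\begin{equation}\label{bound}
\mathcal H_a(t)+\mathcal L_a(t)+\mathcal W_0(t)+\mathcal S_a(t)\le C\eps^2
\end{equation}
and, with $u_L=\av{u(t,X(t,y(\cdot)))}$,
\begin{equation}\label{asymp}
\|u(t,X(t,y(\cdot)))-u_L\|+\|b(t,X(t,y(\cdot)))-\gamma e_1\|
\le C\eps(4a+t)^{-a/2}.
\end{equation}
\end{theorem}

\begin{theorem}\label{euler}
Under the same hypotheses, \eqref{mhd} has a unique global solution such that,
for all $T>0$,
\begin{equation}\label{classU}
u,\ H:=b-\xi e_1\in C([0,T];H^a),\qquad \nabla u\in L^2(0,T;H^a).
\end{equation}
\end{theorem}

\begin{theorem}\label{torus}
If $\xi$ is $1$-periodic, Theorems \ref{main} and \ref{euler} hold on $\T^2$
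with \eqref{low} replaced by $\int_{\T^2}b_0^2\dd x=0$.
\end{theorem}

The idea of the proof is as follows. In the labels $\theta$ the Lorentz force
is $\Gamma^2\p_1^2\eta$, and the Laplacian becomes $\diver(G\nabla\,\cdot\,)$
with
\begin{equation}\label{G}
G_{11}=|\p_2Z|^2,\qquad G_{12}=G_{21}=-\p_1Z\cdot\p_2Z,\qquad G_{22}=|\p_1Z|^2.
\end{equation}
Testing the equation with $v+\eta$ controls $\nabla\eta$ in $L^\infty_tH^a$, and
$\nabla v$ and $\p_1\eta$ in $L^2_tH^a$. The pressure $q$ also lies in
$L^2_tH^a$. Since $H^a$ is an algebra, a cubic term is harmless whenever two of
its factors are among $\nabla v$, $\p_1\eta$ and $q$. By \eqref{G} and the form
of the Jacobian determinant, this is true of every term except
$G_{12}\p_1v\cdot\p_2\eta$. But $\p_1v=\p_t\p_1\eta$, so
\[
G_{12}\p_1v\cdot\p_2\eta=\p_t\big(G_{12}\p_1\eta\cdot\p_2\eta\big)
-(\p_tG_{12})\,\p_1\eta\cdot\p_2\eta-G_{12}\,\p_1\eta\cdot\p_2v .
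\]
The first term is a small correction to the energy, and the other two are
harmless. So the estimate closes with no $L^1_tL^\infty$ bound on the velocity
gradient. We need not project the equation for $\eta$ onto its mean and
oscillation, nor separate a linear part of the pressure. Two auxiliary bounds,
for the pressure and for the mean velocity, are proved in Eulerian variables,
where the operators have constant coefficients. Finally, $\p_1$ commutes with
$\Gamma$, so the energy identity for $\p_1\eta$ gives the decay.

Several ingredients come from earlier work. From \cite{CHZ} we take the maps
$y$ and $\Lambda$ and the equality of their Jacobians, a multiplier of the form
$v+c\eta$, the induction on the number of derivatives, the primitive of the mean
velocity, the interpolation that yields the weight $t^a$, and the outline of the
local theory and of the reduction on $\T^2$. For a constant field on $\T^2$
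and data with a parity symmetry, Jiang and Jiang \cite{JJ} use the same energy
and dissipation as we do. They also put time weights on derivatives along the
field, as does \cite{CHZ3}. Integration by parts in time is the usual normal
form device \cite{Sh}. Ding, Pan and Zhu \cite{DPZ} use it in Eulerian variables
to avoid an $L^1_tL^\infty$ bound near a constant field on $\R^2$. In \cite{CHZ}
it is applied to the whole matrix $G-I$, and the resulting term in $G_t$ is
estimated with the help of decay. Our simplification comes from applying it to
the single term above.

Throughout, implicit constants depend only on $a,m,L$, and $\eps$ is small in
terms of these. We write $(\cdot,\cdot)$ for the $L^2$ inner product and
$w^\perp=(-w^2,w^1)^\top$. A function of the second variable is also regarded as
a function on $\Omega$. We use $H^2\subset L^\infty$ and
\begin{equation}\label{basic}
\|fg\|_k\lesssim\|f\|_s\|g\|_k\quad(s\ge2,\ 0\le k\le s),\qquad
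\|f_H\|\le\frac1{2\pi}\|\p_1f\|.
\end{equation}
The second inequality remains true with any weight depending only on the second
variable. If $w$ is divergence-free and $w^2\in L^2(\Omega)$, then $\av{w^2}$ is
constant and square integrable. Hence
\begin{equation}\label{flux}
\av{u^2}=\av{b^2}=0.
\end{equation}

Section \ref{sec:geo} derives the equation for $\eta$, and Section
\ref{sec:pres} proves the two Eulerian bounds. Sections \ref{sec:energy} and
\ref{sec:decay} contain the energy and decay estimates. The theorems are proved
in Sections \ref{sec:proof} and \ref{sec:torus}. The appendix proves two lemmas
on changes of variables.

\section{Geometric identities and preliminary estimates}\label{sec:geo}

Fix a small $c_0=c_0(a)>0$. We call a map $\Phi=\id+\phi$ \emph{admissible} if
$\phi\in H^{a+1}$ and $\|\nabla\phi\|_a\le c_0$.

\begin{lemma}\label{calc}
Admissible maps $\Phi,\widetilde\Phi$ are diffeomorphisms with
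$|(\nabla\Phi)^{-1}|\le2$ in operator norm. Let $0\le k\le a+1$.
\begin{enumerate}
\item[(i)] $\|f\circ\Phi\|_k\simeq\|f\|_k$. If $k\le a$, also
$\|\nabla(f\circ\Phi)\|_k\simeq\|\nabla f\|_k$.
\item[(ii)] $\|f\circ\Phi-f\circ\widetilde\Phi\|_k\lesssim
\|\nabla f\|_k\|\Phi-\widetilde\Phi\|_{a+1}$. The map
$(f,\phi)\mapsto f\circ\Phi$ is continuous from $H^k\times H^{a+1}$ to $H^k$.
\item[(iii)] If $g\gtrsim1$ and $\|\nabla g\|_a\lesssim1$, then
$\|f/g\|_k\lesssim\|f\|_k$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{coord}
Under \eqref{xi} and \eqref{small}, $y$ and $\Lambda$ are admissible maps of
$\Omega$. They satisfy $\det\nabla\Lambda=\det\nabla y$ and
\[
\|y-\id\|_{a+1}+\|\Lambda-\id\|_{a+1}+\|\gamma/\beta-1\|_{a+1}
+\|b_0\circ y-\gamma e_1\|_{a+1}+\|\Gamma-\xi\|_{a+1}\lesssim\eps .
\]
Moreover $\Gamma\ge m/2$.
\end{lemma}

Both lemmas are proved in the appendix. By \eqref{ymap} and \eqref{Lambda},
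$\Db y=b_0\circ y$ and $\Db\Lambda=\gamma e_1$. Consequently
\begin{equation}\label{chain}
\Db(f\circ\Lambda)=(\Gamma\p_1f)\circ\Lambda .
\end{equation}
At $t=0$ we have $Z\circ\Lambda=y$. Hence $\det\nabla Z=1$, and
$b\circ Z=\Gamma\p_1Z$ by \eqref{chain}. The first identity persists because
$\diver u=0$. The second persists because both sides solve
$w_t=(\nabla u\circ Z)w$. Thus
\begin{equation}\label{frozen}
\det\nabla Z=1,\qquad b\circ Z=\Gamma(e_1+\p_1\eta),\qquad
\Gamma\p_1\eta=H\circ Z+(\xi\circ Z-\Gamma)e_1 .
\end{equation}
Since $\eta(0)\circ\Lambda=y-\Lambda$ and
$(\Gamma\p_1\eta(0))\circ\Lambda=b_0\circ y-\gamma e_1$, the two lemmas give
\begin{equation}\label{init}
\|\eta(0)\|_{a+1}+\|\Gamma\p_1\eta(0)\|_a+\|v(0)\|_a\lesssim\eps .
\end{equation}

From here to the end of Section \ref{sec:decay}, $(u,b)$ is a solution in the
class \eqref{classU} with data as in Theorem \ref{main}. We assume that
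$\eta\in C([0,T];H^{a+1})$ and that $Z(t)$ is admissible for $t\le T$. Lemma
\ref{calc} and \eqref{frozen} then imply
\begin{equation}\label{reg}
v,\ \Gamma\p_1\eta\in C([0,T];H^a),\qquad v\in L^2(0,T;H^{a+1}).
\end{equation}
For $|\alpha|\le a$ define
\[
E_\alpha=\|\p^\alpha v\|^2+\|\Gamma\p_1\p^\alpha\eta\|^2
+\|\nabla\p^\alpha\eta\|^2,\qquad
D_\alpha=\|\nabla\p^\alpha v\|^2+\|\Gamma\p_1\p^\alpha\eta\|^2,
\]
and write $E_*,D_*$ when $\alpha=(1,0)$. Put
\[
E=\sum_{|\alpha|\le a}E_\alpha,\qquad D=\|v\|^2+\sum_{|\alpha|\le a}D_\alpha,
\qquad \EE(T)=\sup_{[0,T]}E+\int_0^TD\dd t .
\]
We have $\|\Gamma'\|_a\lesssim1$, so the derivatives of $\Gamma$ of orders
$1,\dots,a$ are bounded. Leibniz's rule, $\Gamma\ge m/2$ and the Poincar\'e
inequality give
\begin{gather}
E\simeq\|v\|_a^2+\|\Gamma\p_1\eta\|_a^2+\|\nabla\eta\|_a^2,\qquad
D\simeq\|v\|_{a+1}^2+\|\Gamma\p_1\eta\|_a^2\gtrsim\|\p_1\eta\|_a^2,\label{equiv}\\
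\|\p_1v\|_1^2+\|\Gamma\p_1\eta\|^2+\|\p_1\eta\|^2+\|\p_1^2\eta\|^2
\lesssim D_*\le D.\label{star}
\end{gather}
Our bootstrap assumption, for a small $\delta\in(0,1]$ depending on $a,m,L$, is
\begin{equation}\label{boot}
\EE(T)\le\delta .
\end{equation}

\begin{lemma}\label{structure}
The displacement satisfies
\begin{equation}\label{eq}
\eta_{tt}-\Delta\eta_t-\Gamma^2\p_1^2\eta+\nabla q=\p_1P+\p_2(Q+R_t),\qquad
\diver\eta=S,
\end{equation}
where
\begin{align*}
P&=(G_{11}-1)\p_1v+G_{12}\p_2v+q\,\p_2\eta^\perp,& R&=G_{12}\,\p_1\eta,\\
Q&=(G_{22}-1)\p_2v-(\p_tG_{12})\,\p_1\eta-q\,\p_1\eta^\perp,&
S&=\p_1\eta^2\,\p_2\eta^1-\p_1\eta^1\,\p_2\eta^2 .
\end{align*}
Let $g=(\nabla v,\p_1\eta,q)$ and $N=(P,Q,R,R_t,S,S_t)$, and let $c$ stand for
polynomials. Then:
\begin{enumerate}
\item[(i)] each component of $N$ is a sum of terms $c(\nabla\eta)g_i$ with
$c(0)=0$;
\item[(ii)] each component of $Q$ is a sum of terms
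$c(\nabla\eta)\,\p_1\eta^j\,g_i$;
\item[(iii)] $R$ is a polynomial in $\nabla\eta$ without constant or linear
terms.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\det\nabla Z=1$, the matrix $A=(\nabla Z)^{-\top}$ has columns
$-\p_2Z^\perp$ and $\p_1Z^\perp$. Its rows are divergence-free, and $A^\top A$
is the matrix \eqref{G}. Therefore
\[
(\Delta u)\circ Z=\p_j(G_{jk}\p_kv),\qquad
(\nabla p)\circ Z=\nabla q-\p_1(q\,\p_2\eta^\perp)+\p_2(q\,\p_1\eta^\perp).
\]
By \eqref{frozen}, $(b\cdot\nabla b)\circ Z=\Gamma^2\p_1^2\eta$. Insert these
formulas in \eqref{mhd} and write $G_{12}\p_1v=R_t-(\p_tG_{12})\p_1\eta$. This
gives the first equation of \eqref{eq}. The second is $\det(I+\nabla\eta)=1$.
Claims (i)--(iii) follow by inspection, because $G-I$ is a polynomial in
$\nabla\eta$ vanishing at $0$ and
\[
G_{22}-1=\p_1\eta\cdot(2e_1+\p_1\eta),\qquad
\p_tG_{12}=-\p_1v\cdot\p_2Z-\p_1Z\cdot\p_2v.\qedhere
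\]
\end{proof}

\section{Pressure and mean velocity estimates}\label{sec:pres}

In this section derivatives of $u,b,p$ are taken in $x$. A divergence-free
field $w$ satisfies
\[
\p_i\p_j(w^iw^j)=-2\det\nabla w=\p_2^2(w^2w^2)+2\p_1(w^2\p_2w^1).
\]
Thus the equation $\Delta p=\p_i\p_j(b^ib^j-u^iu^j)$ is solved by
\begin{equation}\label{pres}
p=\Delta^{-1}\p_2^2\big(b^2b^2-u^2u^2\big)
+2\Delta^{-1}\p_1\big(b^2\p_2b^1-u^2\p_2u^1\big).
\end{equation}
The multiplier $\Delta^{-1}\p_2^2$ is bounded on $H^k$. The multiplier
$\Delta^{-1}\p_1$ maps $H^{k-1}$ to $H^k$, since the first frequency is an
integer.

Formula \eqref{pres} gives the pressure of any solution with
$u,H\in L^\infty_tH^a$, up to a function of $t$. Indeed, take the gradient of
the difference of two pressures and integrate it against a test function of $t$.
The result is harmonic, and by \eqref{mhd} it lies in $\xi L^2$. It is therefore
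a polynomial in $x_2$, and it vanishes because $\xi^2=O(1+|x_2|)$.

\begin{lemma}\label{preslemma}
Under \eqref{boot},
\[
\|\p_1u\|+\|\p_1b\|\lesssim\sqrt{D_*},\qquad
\|g\|_a\lesssim\sqrt D,\qquad \|\p_1g\|\lesssim\sqrt{D_*}.
\]
\end{lemma}

\begin{proof}
By \eqref{frozen} and Lemma \ref{calc},
\begin{equation}\label{ub}
\|\nabla u\|_{a-1}+\|\nabla b\|_{a-1}\lesssim1,\qquad
\|u\|_a+\|b^2\|_a\lesssim\min\{1,\sqrt D\}.
\end{equation}
In particular $\nabla u$ and $\nabla b$ are bounded. The chain rule gives
\[
(\p_1f)\circ Z=\p_2Z^2\,\p_1(f\circ Z)-\p_1\eta^2\,\p_2(f\circ Z).
\]
Taking $f=u,b$ and using \eqref{star}, we get
$\|\p_1u\|+\|\p_1b\|\lesssim\|\p_1v\|+\|\Gamma\p_1^2\eta\|+\|\p_1\eta\|
\lesssim\sqrt{D_*}$. Next, \eqref{pres}, \eqref{ub} and \eqref{flux} yield
\begin{gather*}
\|p\|_a\lesssim\|b^2\|_a\big(\|b^2\|_a+\|\nabla b\|_{a-1}\big)+\|u\|_a^2
\lesssim\sqrt D,\\
\|\nabla p\|\lesssim\|b^2\nabla b\|+\|u^2\nabla u\|\lesssim\|b^2\|+\|u^2\|
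\lesssim\|\p_1b\|+\|\p_1u\|\lesssim\sqrt{D_*}.
\end{gather*}
The same bounds hold for $q$ by Lemma \ref{calc}. The other components of $g$
are covered by \eqref{equiv} and \eqref{star}.
\end{proof}

The next lemma is the only place where \eqref{low} is used.

\begin{lemma}\label{mean}
Under \eqref{boot}, the mean velocity $\bar u=\av{u^1}$ has a primitive $V$ in
$x_2$ with
\begin{equation}\label{Vest}
\sup_{[0,T]}\|V\|^2+\int_0^T\|\bar u\|^2\dd t\lesssim\eps^2+\EE(T)^2 .
\end{equation}
Moreover,
\begin{equation}\label{zero}
\|v\|^2\le\tfrac14D_0+\|\bar u\|^2,\qquad
|(v,\eta)|\le\tfrac14E_0+C\|V\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Averaging the first component of the momentum equation and using \eqref{flux},
we find
\[
\bar u_t-\p_2^2\bar u=\p_2F,\qquad
F=\av{b^1b^2-u^1u^2}=\av{b^1_Hb^2-u^1_Hu^2}.
\]
By Lemma \ref{preslemma} and \eqref{ub},
$\|F\|\lesssim(\|\p_1b\|+\|\p_1u\|)(\|b^2\|_{L^\infty}+\|u\|_{L^\infty})
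\lesssim D$. Let $V=V_0+\int_0^t(\p_2\bar u+F)\dd\tau$. Then $\p_2V=\bar u$ and
$V_t-\p_2^2V=F$, so
\[
\frac12\ddt\|V\|^2+\|\bar u\|^2=(F,V)\lesssim D\|V\| .
\]
Integration in time proves \eqref{Vest}.

For \eqref{zero}, recall that $Z$ preserves area and that
$\|\nabla f\|\le2\|\nabla(f\circ Z)\|$. Since $u=\bar ue_1+u_H$, we have
$\|v\|^2=\|\bar u\|^2+\|u_H\|^2\le\|\bar u\|^2+\pi^{-2}\|\nabla v\|^2$. With
$\sigma=\eta\circ Z^{-1}\in H^1$,
\[
|(v,\eta)|=|(u,\sigma)|=\big|(u_H,\sigma_H)-(V,\p_2\sigma^1)\big|
\le\big(\pi^{-1}\|v\|+2\|V\|\big)\|\nabla\eta\|.
\]
Young's inequality completes the proof.
\end{proof}

\section{The energy estimate}\label{sec:energy}

\subsection{The linear estimate}

For $|\alpha|\le a$ let $\zeta=\p^\alpha\eta$ and
\[
\II_\alpha=\tfrac12E_\alpha+(\zeta_t,\zeta)+(\p^\alpha R,\p_2\zeta),\qquad
K_\alpha=[\p^\alpha,\Gamma^2]\p_1\eta .
\]
The derivatives of $\Gamma^2$ of orders $1,\dots,a$ are $O(\Gamma)$. Hence
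\begin{equation}\label{K}
\|K_\alpha\|^2\lesssim\sum_{|\nu|<|\alpha|}D_\nu,\qquad
K_\alpha=0\ \text{ if }\alpha_2=0 .
\end{equation}

\begin{lemma}\label{identity}
The function $\II_\alpha$ is absolutely continuous, and
\begin{equation}\label{ineq}
\ddt\II_\alpha+D_\alpha\le\|\zeta_t\|^2+C\|K_\alpha\|\sqrt{D_\alpha}
+C\|\p^\alpha N\|\big(\sqrt{D_\alpha}+\|\p^\alpha q\|\big)
+\|\p^\alpha Q\|\sqrt{E_\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Applying $\p^\alpha$ to \eqref{eq} gives
\[
\zeta_{tt}-\Delta\zeta_t-\Gamma^2\p_1^2\zeta+\nabla\p^\alpha q
=\p_1(\p^\alpha P+K_\alpha)+\p_2\p^\alpha(Q+R_t),\qquad
\diver\zeta=\p^\alpha S.
\]
Test with $\zeta_t+\zeta$, and use
$(\p^\alpha R_t,\p_2\zeta)=\ddt(\p^\alpha R,\p_2\zeta)-(\p^\alpha R,\p_2\zeta_t)$.
We obtain
\begin{align*}
\ddt\II_\alpha+D_\alpha={}&\|\zeta_t\|^2+\big(\p^\alpha q,\p^\alpha(S_t+S)\big)
-\big(\p^\alpha P+K_\alpha,\p_1\zeta_t+\p_1\zeta\big)\\
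&-\big(\p^\alpha(Q+R_t-R),\p_2\zeta_t\big)-(\p^\alpha Q,\p_2\zeta).
\end{align*}
This implies \eqref{ineq}, since
$\|\nabla\zeta_t\|+\|\p_1\zeta\|\lesssim\sqrt{D_\alpha}$ and
$\|\p_2\zeta\|\le\sqrt{E_\alpha}$.

As $\Gamma$ may be unbounded, we justify the test. By \eqref{reg} and
\eqref{pres}, $\zeta_t+\zeta\in L^2_tH^1$ and
$\zeta_{tt}-\Gamma^2\p_1^2\zeta\in L^2_tH^{-1}$. Let $\chi_n=\chi(\theta_2/n)$,
where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. Then $\chi_n$ commutes with
$\Gamma^2\p_1^2$, and $\chi_n\zeta_t\in L^2_tH^1\cap H^1_tH^{-1}$. So we may test
with $\chi_n^2(\zeta_t+\zeta)$ and integrate in time. This test function tends
to $\zeta_t+\zeta$ in $L^2_tH^1$, and the terms containing
$\|\chi_n\Gamma\p_1\zeta\|^2$ converge by \eqref{reg} and dominated convergence.
\end{proof}

\subsection{The nonlinear estimate}

\begin{proposition}\label{energy}
Under \eqref{boot}, $\EE(T)\le C_1\big(\eps^2+\EE(T)^{3/2}\big)$ with
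$C_1=C_1(a,m,L)$.
\end{proposition}

\begin{proof}
Put $M=\eps^2+\EE(T)^{3/2}$. Since $H^a$ is an algebra, Lemmas \ref{structure}
and \ref{preslemma} give
\[
\|N\|_a\lesssim\sqrt{ED},\qquad \|Q\|_a\lesssim D,\qquad \|R\|_a\lesssim E.
\]
Thus the last two terms of \eqref{ineq} are $O(\sqrt E\,D)$, and
$|(\p^\alpha R,\p_2\zeta)|\lesssim E^{3/2}$. Integrating \eqref{ineq} and using
\eqref{init}, we get for $t\le T$
\begin{equation}\label{rec}
\tfrac12E_\alpha(t)+\tfrac12\int_0^tD_\alpha\dd\tau
\le CM+|(\zeta_t,\zeta)(t)|+\int_0^t\big(\|\zeta_t\|^2+C\|K_\alpha\|^2\big)\dd\tau .
\end{equation}
We claim that $\sup_{[0,T]}E_\alpha+\int_0^TD_\alpha\dd t\lesssim M$, and argue
by induction on $|\alpha|$. For $\alpha=0$ we have $K_0=0$, and the claim
follows from \eqref{rec} and Lemma \ref{mean}. That lemma then also gives
$\int_0^T\|v\|^2\dd t\lesssim M$. For $|\alpha|\ge1$, the definitions and
\eqref{K} give
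\[
|(\zeta_t,\zeta)|\le\tfrac14E_\alpha+\sum_{|\nu|<|\alpha|}E_\nu,\qquad
\|\zeta_t\|^2+\|K_\alpha\|^2\lesssim\sum_{|\nu|<|\alpha|}D_\nu ,
\]
so the claim follows from \eqref{rec} and the induction hypothesis. Summing over
$|\alpha|\le a$ proves the proposition.
\end{proof}

\section{The time-weighted estimate}\label{sec:decay}

\begin{proposition}\label{decay}
Under \eqref{boot}, for $t\le T$,
\[
(1+t)^aE_*(t)+\int_0^t(1+\tau)^aD_*\dd\tau\lesssim\eps^2+\EE(T).
\]
\end{proposition}

\begin{proof}
We use Lemma \ref{identity} with $\zeta=\p_1\eta$, for which $K_\alpha=0$, and
write $\II_*$ for $\II_\alpha$. Differentiate the products in Lemma
\ref{structure} once in $\theta_1$. Lemma \ref{preslemma}, \eqref{star} and the
bound $\|\nabla\eta\|_{W^{1,\infty}}\lesssim\sqrt E\le1$ give
\begin{align*}
\|\p_1N\|&\lesssim\|\nabla\eta\|_{L^\infty}\|\p_1g\|
 +\|\nabla\p_1\eta\|\,\|g\|_{L^\infty}\lesssim\sqrt{ED_*}+\sqrt{DE_*},\\
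\|\p_1Q\|&\lesssim\big(\|\p_1\eta\|+\|\p_1^2\eta\|+\|\p_1g\|\big)\|g\|_{L^\infty}
 \lesssim\sqrt{DD_*},\\
\|\p_1R\|&\lesssim\|\nabla\eta\|_{L^\infty}\|\nabla\p_1\eta\|\lesssim\sqrt{EE_*}.
\end{align*}
Since $\av\zeta=0$, we have $\|\zeta_t\|^2\le D_*/(4\pi^2)$ and
$|(\zeta_t,\zeta)|\le E_*/(4\pi)$. Also $\|\p_1q\|\lesssim\sqrt{D_*}$. For small
$\delta$ it follows that $\frac14E_*\le\II_*\le E_*$, and \eqref{ineq} becomes
\begin{equation}\label{Istar}
\ddt\II_*+\tfrac12D_*\le CD\,\II_* .
\end{equation}
The only part of $E_*$ not bounded by $D_*$ is $\|\p_2\zeta\|^2$. By
interpolation, \eqref{equiv} and \eqref{star},
\[
\|\p_2\zeta\|^2\le\|\zeta\|^{2-2/a}\|\p_2^a\zeta\|^{2/a}
\lesssim D_*^{1-1/a}D^{1/a}.
\]
Since $D_*\le D$, we get $\II_*\lesssim D_*^{1-1/a}D^{1/a}$. Young's inequality
now gives
\[
a(1+t)^{a-1}\II_*\le\tfrac14(1+t)^aD_*+CD.
\]
Together with \eqref{Istar}, this yields
\[
\ddt\big[(1+t)^a\II_*\big]+\tfrac14(1+t)^aD_*\le CD+CD\,(1+t)^a\II_* .
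\]
We conclude by Gronwall's inequality, \eqref{init} and
$\int_0^TD\dd t\le\EE(T)\le1$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Local existence and continuation}

Local existence follows from the usual mollifier method
\cite[Chapter 3]{MB}. We include the argument because $\xi$ may be unbounded.

\begin{proposition}\label{local}
Let $u_0$ and $b_0-\xi e_1$ be divergence-free and in $H^a$. Then \eqref{mhd}
has a solution in the class \eqref{classU}, for a time $T>0$ depending only on
$a$, $L$ and an upper bound for the two $H^a$ norms. The solution is unique
among those with $u,H\in L^\infty_tH^a$ and $\nabla u\in L^2_tH^a$.
\end{proposition}

\begin{proof}
For $U=(u,H)$ the system is
\[
U_t+\mathcal AU=(\Delta u-\nabla p,\,0)+\xi'\,(H^2e_1,\,-u^2e_1),
\]
where $\mathcal A(f,h)=(u\cdot\nabla f-b\cdot\nabla h,\ u\cdot\nabla h-b\cdot\nabla f)$.
The operator $\mathcal A$ is formally skew-adjoint. By Leibniz's rule and
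\eqref{basic}, for $|\alpha|\le a$,
\begin{equation}\label{comm}
\|[\p^\alpha,\mathcal A]U\|+\|\xi'U\|_a\lesssim
\big(\|\xi'\|_{W^{a,\infty}}+\|U\|_a\big)\|U\|_a .
\end{equation}

Let $\xi_n=\chi(x_2/n)\xi$. For large $n$,
$\|\xi_n'\|_{W^{a,\infty}}\lesssim L$. Write the system with $\xi_n$ in place of
$\xi$ as $U_t=\mathbb P\mathcal F_n(U)$, where $\mathbb P$ is the Leray
projection. Let $J_n$ be a mollifier at scale $1/n$ with an even, compactly
supported kernel. The equation $U_t=J_n\mathbb P\mathcal F_n(J_nU)$ is an ODE in
the divergence-free subspace of $H^a$, and \eqref{comm} gives
\[
\ddt\|U\|_a^2+2\|\nabla J_nu\|_a^2\lesssim(1+\|U\|_a)\|U\|_a^2 .
\]
So the approximate solutions are bounded on a common interval $[0,T]$ of the
stated length. Their pressures are given by \eqref{pres} and are bounded in
$H^a$. Hence their time derivatives are bounded in
$L^\infty_tL^2_{\rm loc}$. By the Arzel\`a--Ascoli theorem, a subsequence
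converges in $C_tL^2_{\rm loc}$ to a solution with $U\in L^\infty_tH^a$ and
$\nabla u\in L^2_tH^a$.

For any such solution, $\Delta p=2\det\nabla u-2\det\nabla b$ lies in
$L^\infty_tH^{a-1}$, so $p\in L^\infty_tH^{a+1}$. By \eqref{comm},
$W=\p^\alpha U$ satisfies
\[
W_t+\mathcal AW-(\Delta\p^\alpha u,0)\in L^\infty_tL^2,\qquad |\alpha|\le a.
\]
Recall Friedrichs' lemma: if $c$ is Lipschitz and $f\in L^2$, then
$[J_k,c\,\p_j]f$ is bounded by $C\|\nabla c\|_{L^\infty}\|f\|$ and tends to $0$
in $L^2$. It shows that $\chi(x_2/n)W$ lies in $C_tL^2$ and obeys the $L^2$
energy identity. The cutoff commutes with $\xi\p_1$, the only part of
$\mathcal A$ with an unbounded coefficient, so the errors it creates are
$O(1/n)$ in $L^2_tL^2$. Hence $\chi(x_2/n)W$ is Cauchy in $C_tL^2$, and
$U\in C_tH^a$. The same energy identity applies to the difference of two
solutions. There the pressure drops out, and we get
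$\ddt\|U-\widetilde U\|^2\le C\|U-\widetilde U\|^2$, with $C$ depending on the
solutions. This proves uniqueness.
\end{proof}

\subsection{Global existence and stability}

\begin{proof}[Proof of Theorems \ref{main} and \ref{euler}]
\textbf{Step 1: Global existence.}
Let $(u,b)$ be the maximal solution given by Proposition \ref{local}, on
$[0,T^*)$. Call $T\in[0,T^*)$ \emph{regular} if $\eta\in C([0,T];H^{a+1})$ and
$\|\nabla\eta\|_a<c_0$ on $[0,T]$. By \eqref{init}, $T=0$ is regular.

If $T$ is regular, so are slightly larger times. Indeed, $u$ is locally in
$L^2_tH^{a+1}$. By Lemma \ref{calc}(i), the Picard iterates
\[
\eta_{n+1}(t)=\eta(T)+\int_T^tu(s,\id+\eta_n(s))\dd s,\qquad \eta_0=\eta(T),
\]
stay bounded in $H^{a+1}$, with $\|\nabla\eta_n\|_a\le c_0$, for $t$ near $T$.
They converge uniformly to $\eta$. Thus $Z(t)$ is admissible,
$\eta_t=u\circ Z\in L^2_tH^{a+1}$, and $\eta$ is continuous in $H^{a+1}$.

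On the interval of regular times $\EE$ is continuous, and
$\EE(0)\lesssim\eps^2$. Choose $\delta$ with $C_1\sqrt\delta\le\frac12$, and then
$\epsilon_*$ so that $\EE(0)<\delta$ and $2C_1\epsilon_*^2<\delta$. By
Proposition \ref{energy} and continuity,
\begin{equation}\label{global}
\EE(T)\le2C_1\eps^2\qquad\text{for every regular }T.
\end{equation}
In particular $\|\nabla\eta\|_a\le c_0/2$ if $\epsilon_*$ is small, and $\eta_t$
is bounded in $L^2_tH^{a+1}$. So the set of regular times is closed in $[0,T^*)$
as well as open, and \eqref{global} holds for all $T<T^*$. It follows that
$\|\eta(t)\|_{a+1}\lesssim(1+t)\eps$. By \eqref{frozen} and Lemmas \ref{calc}
and \ref{coord}, also $\|u(t)\|_a+\|H(t)\|_a\lesssim(1+t)\eps$. Proposition
\ref{local} now gives $T^*=\infty$, which proves Theorem \ref{euler}.

\smallskip
\textbf{Step 2: The Lagrangian solution.}
The displacement $Y=X\circ y-y$ solves \eqref{lag}. By \eqref{Lambda},
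\eqref{labels} and \eqref{chain},
\begin{equation}\label{transfer}
\bY=\eta\circ\Lambda,\qquad \p_t\bY=v\circ\Lambda,\qquad
\Db\bY_H=\Db\bY=(\Gamma\p_1\eta)\circ\Lambda .
\end{equation}
Both $\tY$ and $\Db\tY=\gamma e_1-b_0\circ y$ lie in $H^{a+1}$, so
\eqref{classY} follows from \eqref{reg}.

Let $Y'$ be another solution in the class \eqref{classY} which agrees with $Y$
on $[0,t_0]$. The map $Z'=(y+Y')\circ\Lambda^{-1}$ is admissible until slightly
after $t_0$. On that interval the fields $u'=Z'_t\circ(Z')^{-1}$ and
$b'=(\Gamma\p_1Z')\circ(Z')^{-1}$ solve \eqref{mhd}. By Lemma \ref{calc} and the
last identity of \eqref{frozen}, they belong to the uniqueness class of
Proposition \ref{local}. So $u'=u$ and $Y'=Y$ beyond $t_0$, and uniqueness
follows.

\smallskip
\textbf{Step 3: The estimates.}
The projections $f\mapsto f_L$ and $f\mapsto f_H$ are bounded on $H^k$ and
commute with derivatives. Therefore \eqref{transfer}, Lemma \ref{calc}(i) and
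\eqref{equiv} give
\[
\mathcal H_a(t)+\mathcal L_a(t)+\mathcal S_a(t)\lesssim\EE(t)\lesssim\eps^2 .
\]
Since $\p_1(f\circ\Lambda)=(\gamma/\beta)\,(\p_1f)\circ\Lambda$, the Poincar\'e
inequality gives $\|(f\circ\Lambda)_H\|_k\lesssim\|\p_1f\|_k$ for $k=0,1$. Hence
\begin{align*}
\|\p_t\bY_H\|^2+\|\Db\bY_H\|^2+\|\nabla\bY_H\|^2
&\lesssim\|\p_1v\|^2+\|\Gamma\p_1\eta\|^2+\|\p_1\eta\|_1^2\lesssim E_*,\\
\|\nabla\p_t\bY_H\|^2+\|\Db\bY_H\|^2+\|\bY_H\|^2
&\lesssim\|\p_1v\|_1^2+\|\Gamma\p_1\eta\|^2\lesssim D_* .
\end{align*}
Proposition \ref{decay} and \eqref{global} give
$\mathcal W_0(t)\lesssim\eps^2$, which completes \eqref{bound}. Finally, by
\eqref{frozen} and \eqref{transfer}, the two differences in \eqref{asymp} are
$\p_t\bY_H$ and $\Db\bY_H$. So \eqref{asymp} follows from the bound for
$\mathcal W_0$.
\end{proof}

\section{The two dimensional torus case}\label{sec:torus}

\begin{proof}[Proof of Theorem \ref{torus}]
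Let $u_{\rm av}=\int_{\T^2}u_0\dd x$, so that $|u_{\rm av}|\le\eps$. The Galilean
change $(u,b)\mapsto(u(t,x+tu_{\rm av})-u_{\rm av},\,b(t,x+tu_{\rm av}))$ fixes
$b_0$ and replaces $Y$ by $Y-tu_{\rm av}$. In \eqref{bound} and \eqref{asymp} it
affects only the first term of $\mathcal L_a$, whose square root changes by at
most $\eps$. We may thus assume $u_{\rm av}=0$.

The constants $\av{u^2}$ and $\av{b^2}$ are the means of $u^2$ and $b^2$ over
$\T^2$. These are conserved and vanish initially, so \eqref{flux} holds. The
function $\av{u_0^1}$ has mean zero, so it has a periodic primitive satisfying
\eqref{low}. In \eqref{pres} we let the multipliers vanish at frequency zero;
the periodic pressure is again unique up to a function of $t$. Uniqueness for
\eqref{ymap} gives $y(z+e_2)=y(z)+e_2$, so $y$ and $\Lambda$ are maps of $\T^2$.
With these observations, the preceding proofs and those of the appendix apply
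with $\T$ in place of $\R$.
\end{proof}

\appendix
\section{Changes of variables}

\begin{proof}[Proof of Lemma \ref{calc}]
For small $c_0$, $|\nabla\phi|\le\frac12$ in operator norm, so $\Phi$ is a
diffeomorphism with $|(\nabla\Phi)^{-1}|\le2$. By \eqref{basic} and a Neumann
series, multiplication by $I+\nabla\phi$ is an isomorphism of $H^k$ for
$k\le a$, with uniform bounds. For $k=0$, the first claim of (i) is a change of
variables. The identity
$\nabla(f\circ\Phi)=((\nabla f)\circ\Phi)(I+\nabla\phi)$ then gives both claims
by induction on $k$.

The maps $\Phi_s=s\Phi+(1-s)\widetilde\Phi$ are admissible, and
\[
f\circ\Phi-f\circ\widetilde\Phi
=\int_0^1\big((\nabla f)\circ\Phi_s\big)(\Phi-\widetilde\Phi)\dd s .
\]
With (i) and \eqref{basic} this proves the inequality in (ii). Continuity
follows from (i) and the density of $H^{k+1}$ in $H^k$. Part (iii) is clear for
$k=0$. It follows in general by induction from \eqref{basic} and
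$\nabla(f/g)=\big(\nabla f-(f/g)\nabla g\big)/g$.
\end{proof}

The same proof applies on $\mathcal O=(-1,1)\times\R$ to maps with $\phi^1=0$.

\begin{proof}[Proof of Lemma \ref{coord}]
We have $b_0^1\ge m/2$ and $\|\nabla b_0^1\|_a\lesssim1$. By Lemma
\ref{calc}(iii), $f=b_0^2/b_0^1$ satisfies $\|f\|_{a+1}\lesssim\eps$. In
particular $f$ is bounded and Lipschitz, so \eqref{ymap} has a unique global
solution. On $\mathcal O$, $y_2-z_2$ is the uniform limit of the iterates
\[
\phi_0=0,\qquad \phi_{n+1}(z)=\int_0^{z_1}f\big(s,z_2+\phi_n(s,z_2)\big)\dd s .
\]
Integration in $z_1$ is bounded on $H^{a+1}(\mathcal O)$. Lemma \ref{calc}(i)
therefore gives inductively
$\|\phi_n\|_{H^{a+1}(\mathcal O)}\le C\eps\le c_0$, and the limit obeys the same
bound.

By \eqref{flux}, $b_0=(\p_2\Psi,-\p_1\Psi)^\top$ for a function $\Psi$ that is
periodic in its first variable. It is constant on field lines, so
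\[
\Psi(z_1,y_2(z))=\Psi(0,z_2).
\]
Since $\p_2\Psi\ge m/2$, this relation determines $y_2$ and shows that it is
periodic in $z_1$. Thus $\|y-\id\|_{a+1}\lesssim\eps$ on $\Omega$.
Differentiating the relation in $z_2$ gives $\p_2y_2=b_0^1(0,z_2)/\beta$, and
averaging gives $\av{\p_2y_2}=b_0^1(0,z_2)/\gamma$. Hence
\[
\det\nabla\Lambda=\frac\gamma\beta\,\av{\p_2y_2}=\p_2y_2=\det\nabla y .
\]

By Lemma \ref{calc}(i)--(iii), the following functions are, in turn, $O(\eps)$
in $H^{a+1}$:
\begin{gather*}
b_0^2\circ y,\qquad
\beta-\xi=(b_0^1-\xi)\circ y+(\xi\circ y-\xi),\qquad
r:=\frac{\xi-\beta}{\beta},\\
\frac\gamma\beta-1=\frac{r_H}{1+\av r},\qquad
\gamma-\xi=\Big\langle\frac\gamma\beta\,(\beta-\xi)\Big\rangle .
\end{gather*}
Here we used $1+r=\xi/\beta$, $1+\av r=\xi/\gamma$ and $\av{\gamma/\beta}=1$.
This bounds $b_0\circ y-\gamma e_1$. It also shows that
\[
\Lambda-\id=\Big(\int_0^{z_1}\Big(\frac\gamma\beta-1\Big)\dd s,\
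\av{y_2-z_2}\Big)
\]
is periodic in $z_1$ and $O(\eps)$ in $H^{a+1}$. Finally,
$(\Gamma-\xi)\circ\Lambda=(\gamma-\xi)+(\xi-\xi\circ\Lambda)$ is $O(\eps)$ in
$H^{a+1}$, and $\Gamma\ge m/2$ because $\gamma$ is the harmonic mean of
$\beta\ge m/2$.
\end{proof}

\end{document}
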